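\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\pa}{\parallel}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
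\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[$L^2$ stability of parabolic layer potentials]{$L^2$ stability of
layer potentials for divergence form parabolic equations:\\
a proof by orthogonal projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\partial_t-\dv A\nabla$ have complex, bounded, uniformly elliptic
coefficients which depend neither on time nor on the variable transversal to
the boundary of a half-space. Nystr\"om proved that $L^2$ boundedness and
invertibility of the layer potentials survive small $L^\infty$ perturbations
of $A$. We give a short proof of this theorem and of its consequences for the
Dirichlet, Neumann and Regularity problems. One approximation lemma, obtained
by projecting constant vectors orthogonally onto spaces of local solutions,
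yields both the square function and the non-tangential estimates. The proof
uses no stopping time argument, $Tb$ theorem, off-diagonal estimate or
singular integral theory, and it does not assume any form of the Kato square
root estimate.
\end{abstract}
\maketitle

\section{Introduction and statement of main results}

We work in $\R^{n+2}=\{(x,t,\lambda)\in\R^n\times\R\times\R\}$, $n\ge1$, with
half-spaces $\R^{n+2}_\pm=\{\pm\lambda>0\}$, and consider
\[
\cH=\partial_t+\mathcal L=\partial_t-\dv A\nabla,\qquad
\cH^*=-\partial_t-\dv A^*\nabla .
\]
Here $\nabla=(\partial_\lambda,\nabla_\pa)$, $\nabla_\pa=\nabla_x$, and vectors
in $\C^{1+n}$ are written $\xi=(\xi_\perp,\xi_\pa)$. The matrix $A$ is complex
and measurable, and for some $\Lambda\ge1$,
\begin{equation}\label{ell}
A=A(x),\qquad \re A\xi\cdot\bar\xi\ge\Lambda^{-1}|\xi|^2,\qquad
|A\xi|\le\Lambda|\xi|\qquad(\xi\in\C^{1+n}).
\end{equation}
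Our purpose is to give a simpler proof of the main results of \cite{N2}.

\subsection{Statement of main results}
The terminology is that of \cite{N2} and is recalled in Section~\ref{sec2}.
We write $\cH_j=\partial_t-\dv A^j\nabla$.

\begin{theorem}\label{main}
Let $A^0,A^1$ satisfy \eqref{ell}, and let $\cH_0,\cH_0^*,\cH_1,\cH_1^*$ satisfy
the De Giorgi--Moser--Nash estimates. Suppose that $\cH_0,\cH_0^*$ have bounded,
invertible and good layer potentials with constant $\Gamma_0$, in the sense of
Definition~\ref{good}. There is $\varepsilon_0=\varepsilon_0(n,\Lambda,\Gamma_0)>0$
such that, if $\|A^1-A^0\|_\infty\le\varepsilon_0$, then $\cH_1,\cH_1^*$ have
bounded, invertible and good layer potentials. Their constant $\Gamma_1$ depends
only on $n$, $\Lambda$, $\Gamma_0$ and the De Giorgi--Moser--Nash constants.
\end{theorem}

\begin{corollary}\label{cor}
In the situation of Theorem~\ref{main}, the problems $(D2)$, $(N2)$ and $(R2)$
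for $\cH_1$ and $\cH_1^*$ are solvable by layer potentials. The solutions are
unique, modulo constants in the last two cases.
\end{corollary}

\begin{theorem}\label{appl}
Let $A^0,A^1$ satisfy \eqref{ell}, with $A^0$ either constant or real and
symmetric. There is $\varepsilon_0=\varepsilon_0(n,\Lambda)>0$ such that the
conclusions of Theorem~\ref{main} and Corollary~\ref{cor} hold whenever
$\|A^1-A^0\|_\infty\le\varepsilon_0$.
\end{theorem}

These are Theorem 1.6, Corollary 1.7 and Theorems 1.8--1.10 of \cite{N2}.

\subsection{Relation to the literature}
The proof in \cite{N2} follows the elliptic perturbation scheme of \cite{AAAHK}.
It draws on the layer potential estimates of \cite{CNS} and on the parabolic
version \cite{N1} of the solution of the Kato problem \cite{AHLMcT}.

The closest earlier work is that of Auscher, Egert and Nystr\"om \cite{AEN}.
They write the equation as a first order system, as was done for elliptic
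equations in \cite{AKM,AAM}, and prove that its generator has a bounded
holomorphic functional calculus. Boundedness of the layer potentials then holds
for all coefficients, and stability follows from holomorphic dependence. For
elliptic layer potentials this route is due to Ros\'en \cite{R}. We take this
framework from those papers, and Proposition~\ref{always} below is in substance
known from \cite{AEN}.

What we simplify is the analysis on which the framework rests. In \cite{AEN} the
square function estimate is proved through off-diagonal bounds for a non-local
operator and a $Tb$ argument, and the non-tangential estimates require separate
reverse H\"older inequalities. The later, streamlined proof of the parabolic
Kato estimate in \cite{AtEN} still uses test functions and a stopping time.
We replace all of this by Section~\ref{sec3}. Our argument uses that $A$ is
independent of $t$, as is assumed in \cite{N2}. It does not cover the time
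dependent coefficients allowed in \cite{AEN}.

Lemma~\ref{mart} appears to be new, but it has two clear ancestors. One is the
martingale adapted to a single accretive function of Coifman, Jones and Semmes
\cite{CJS}. The other is the use, in quantitative homogenization, of monotone
matrices defined by optimizing over local solutions, together with a multiscale
Poincar\'e inequality \cite{AKuM}. The lemma can be read as an estimate of
Dorronsoro type with local solutions in place of affine functions; see \cite{Hy}
for estimates of that kind with harmonic functions, which are also glued by a
partition of unity. The rotation in Section~\ref{first} is a form of Kaplan's
hidden coercivity \cite{Ka}. The Rellich argument in Section~\ref{sec7} adapts
those of \cite{B,N2}.

\subsection{Proofs and organization of the paper}
In the usual proof of a Kato type estimate, the test function attached to a cube
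has a non-degenerate average on that cube only, and a stopping time is needed to
pass to subcubes. We choose the test functions on all cubes at once, as the
orthogonal projections of the constant vectors onto the local solutions. Their
averages are then positive definite matrices on every cube. Since solutions
restrict to solutions, these matrices form a bounded submartingale, and the
Carleson condition follows by telescoping.

Section~\ref{sec2} contains the definitions. Section~\ref{sec3} carries out the
idea just described, and Section~\ref{sec4} deduces the bounds and boundary
limits of the layer potentials. Theorem~\ref{main}, Corollary~\ref{cor} and
Theorem~\ref{appl} are proved in Sections~\ref{sec5}, \ref{sec6} and \ref{sec7}.

Besides textbook tools (the maximal theorem, the dyadic Carleson embedding, and
the inequalities of Caccioppoli, Poincar\'e, Sobolev and Ne\v cas), the proofs of
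Theorem~\ref{main} and Corollary~\ref{cor} use only McIntosh's abstract theorem
on functional calculus, stated as Theorem~\ref{mc}. For Theorem~\ref{appl} we
also quote the validity of the De Giorgi--Moser--Nash estimates for the
coefficients concerned.

\section{Preliminaries}\label{sec2}

Implicit constants depend only on $n$ and $\Lambda$, and also on the constant in
\eqref{dg} where that estimate is used. Unless another domain is indicated,
$\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of
$L^2=L^2(\R^{n+1})$. We write $G(\lambda)=G(\cdot,\cdot,\lambda)$ and
$|||G|||_\pm^2=\int_{\pm\lambda>0}\|G(\lambda)\|^2\,d\lambda/|\lambda|$.
Statements about $\cH^*$ follow from those about $\cH$ by reversing time, and the
two half-spaces are treated alike.

\subsection{Function spaces}
Let $\mu=D^t_{1/2}$ and $H_t$ be the Fourier multipliers $|\tau|^{1/2}$ and
$i\sgn\tau$ in the variable $t$, so that $\partial_t=H_t\mu^2$. The space $\HH$ is
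the completion of $C_0^\infty(\R^{n+1})$ in the norm
$\|f\|_\HH=(\|\nabla_\pa f\|^2+\|\mu f\|^2)^{1/2}$. By Sobolev's inequality,
$\HH\subset L^{2(n+2)/n}$.

\subsection{De Giorgi--Moser--Nash and energy estimates}
Let $u$ be a weak solution of $\cH u=0$ in $2\tilde Q$, where
$\tilde Q\subset\R^{n+2}$ is a parabolic cube of size $r$. The De Giorgi--Moser--Nash
estimates are the scale invariant H\"older estimate for all such $u$ and the bound
\begin{equation}\label{dg}
\sup_{\tilde Q}|u|\le c\Big(\fint_{2\tilde Q}|u|^2\Big)^{1/2}.
\end{equation}
(By the usual self-improvement, the choice of the exponent $2$ is immaterial.)

Under \eqref{ell} alone, $\partial_\lambda u$ and $\partial_tu$ are again solutions and
\begin{equation}\label{cacc}
r\|\nabla u\|_{L^2(\tilde Q)}\lesssim\|u\|_{L^2(2\tilde Q)},\qquad
r\|\partial_tu\|_{L^2(\tilde Q)}\lesssim\|\nabla u\|_{L^2(2\tilde Q)} .
\end{equation}
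The first bound is Caccioppoli's inequality. For the second, mollify in $t$, let
$r=1$, and take a cut-off function $\phi$. Testing the equation with
$\phi^4\partial_tu$ gives, in $L^2(2\tilde Q)$,
\[
\|\phi^2\partial_tu\|^2\lesssim\|\phi\nabla u\|
\big(\|\phi^3\nabla\partial_tu\|+\|\phi^2\partial_tu\|\big),
\]
and $\|\phi^3\nabla\partial_tu\|\lesssim\|\phi^2\partial_tu\|$ by Caccioppoli's inequality.

Now let $\cH u=0$ in $\R^{n+2}_+$. Applying \eqref{cacc} to $u$ and
$\partial_\lambda u$, summing over cubes, and using Sobolev's inequality in
$\lambda$, we get
\begin{equation}\label{slice}
\|\nabla u(\lambda)\|^2+\lambda^2\|\partial_tu(\lambda)\|^2
\lesssim\fint_{\lambda/2}^{3\lambda/2}\|\nabla u(\sigma)\|^2d\sigma .
\end{equation}
When the right side is finite for all $\lambda$, the same argument shows that
$\nabla u$ and $\partial_tu$ are smooth $L^2$-valued functions of $\lambda$. Put
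$\partial_\nu u=-(A\nabla u)_\perp$ and $\partial_{\nu^*}u=-(A^*\nabla u)_\perp$. If
$v$ and $\nabla v$ are continuous $L^2$-valued functions of $\lambda$, the equation
then reads
\begin{equation}\label{green}
-\frac d{d\lambda}(\partial_\nu u,v)=(A\nabla u,\nabla v)+(\partial_tu,v).
\end{equation}

\subsection{Non-tangential maximal functions}
For $z\in\R^{n+1}$ let $Q_r(z)=z+(-r,r)^n\times(-r^2,r^2)$. For $G$ on $\R^{n+2}_+$,
let $N_*^+G(z)$ be the supremum of $|G(z',\lambda)|$ over the cone
$\{(z',\lambda):z'\in Q_\lambda(z)\}$. Define $\tilde N_*^+G$ in the same way, with
$|G(z',\lambda)|$ replaced by the $L^2$ average of $G$ over
$Q_\lambda(z')\times(\lambda/2,3\lambda/2)$. Convergence within these cones, for
a.e.\ $z$, is abbreviated n.t. Let $\mathcal P_\lambda$ be convolution with
$|\lambda|^{-n-2}\mathcal P(x/|\lambda|,t/\lambda^2)$, where
$\mathcal P\in C_0^\infty(Q_1(0))$ has integral $1$.

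It is convenient to work with
\[
\cM G(z)=\sup_{\lambda>0}\Big(\fint_{Q_{4\lambda}(z)}|G(\lambda)|^2\Big)^{1/2},
\]
and to say that $G\to G_0$ \emph{in the mean} if
$\fint_{Q_{4\lambda}(z)}|G(\lambda)-G_0(z)|^2\to0$ as $\lambda\to0$, for a.e.\ $z$.
We record three elementary facts.

\begin{itemize}
\item[(M1)] $\tilde N^+_*G+N^+_*(\mathcal P_\lambda G)\lesssim\cM G$, and convergence
of $G$ in the mean implies n.t.\ convergence of $\mathcal P_\lambda G$. If $G$ is a
solution and \eqref{dg} holds, both statements are true without $\mathcal P_\lambda$:
apply \eqref{dg} to $G$ and to $G-G_0(z)$.
\item[(M2)] By Lebesgue's differentiation theorem, convergence in the mean is
preserved under multiplication by a bounded matrix function of $x$.
\item[(M3)] By Fubini's theorem,
$\int\sum_k\fint_{Q_{8\cdot 2^k}(z)}|e_k|^2\,dz=\sum_k\|e_k\|^2$. Consequently, if
$G_0\in L^2_{\rm loc}$ and $G(\lambda)=G_0+\int_0^\lambda\partial_\lambda G$ with
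$\partial_\lambda G$ bounded in $L^2$, then $G\to G_0$ in the mean. To see this,
take $e_k=\int_0^{2^{k+1}}|\partial_\lambda G|$ for $k<0$ and use Lebesgue's
theorem for $G_0$.
\end{itemize}

\subsection{Boundary value problems}
As in \cite{N2}, we seek $u$ with $\cH u=0$ in $\R^{n+2}_+$ and, respectively,
\begin{align*}
(D2)\quad&u\to f\in L^2\text{ n.t.},&&
\sup_{\lambda>0}\|u(\lambda)\|+|||\lambda\nabla u|||_+<\infty;\\
(N2)\quad&\partial_\nu u(\lambda)\to f\in L^2\text{ weakly},&&
\tilde N^+_*(\nabla u)\in L^2;\\
(R2)\quad&u\to f\in\HH\text{ n.t.},&&
\tilde N^+_*(\nabla u),\ \tilde N^+_*(H_t\mu u)\in L^2 .
\end{align*}
Uniqueness for $(N2)$ is proved under weak convergence. The solution we construct
also attains its data strongly in $L^2$ and in the mean.

\subsection{Layer potentials}
Assume the De Giorgi--Moser--Nash estimates for $\cH$ and $\cH^*$, and let $K_t$ be
the kernel of $e^{-t\mathcal L}$. For $f\in C_0^\infty(\R^{n+1})$ set
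\[
\cS_\lambda f(x,t)=\int_{s<t}K_{t-s}\big((x,\lambda),(y,0)\big)f(y,s)\,dy\,ds .
\]
The single layer potential $\cS^*_\lambda$ of $\cH^*$ is defined likewise, with time
reversed. The double layer potential is
$\cD_\lambda=\operatorname{adj}(\partial_{\nu^*}\cS^*_{-\lambda})$, where
$\operatorname{adj}$ is the Hilbert space adjoint. These operators are extended to
$L^2$ by continuity.

\begin{definition}\label{good}
We say that $\cH,\cH^*$ have \emph{bounded, invertible and good layer potentials with
constant $\Gamma$} if (a)--(c) hold for $\cH$ and for $\cH^*$, for all $f\in L^2$.

(a) Each of the following is at most $\Gamma\|f\|$:
\begin{gather*}
\sup_{\lambda\ne0}\|\partial_\lambda\cS_\lambda f\|,\qquad
|||\lambda\partial^2_\lambda\cS_\lambda f|||_\pm,\qquad
\sup_{\lambda\ne0}\|\cS_\lambda f\|_\HH,\\
\|N^\pm_*(\partial_\lambda\cS_\lambda f)\|,\qquad
\|\tilde N^\pm_*(\nabla_\pa\cS_\lambda f)\|,\qquad
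\|\tilde N^\pm_*(H_t\mu\cS_\lambda f)\|.
\end{gather*}

(b) There are bounded operators $\cK,\tilde\cK,\mathcal T_\perp$ on $L^2$ and
$\cS_0:L^2\to\HH$ such that, weakly in $L^2$ as $\lambda\to0^\pm$,
\begin{gather*}
\partial_\nu\cS_\lambda f\to(\pm\tfrac12+\tilde\cK)f,\qquad
\cD_\lambda f\to(\mp\tfrac12+\cK)f,\\
(\nabla_\pa,H_t\mu)\cS_\lambda f\to(\nabla_\pa,H_t\mu)\cS_0f,\qquad
\partial_\lambda\cS_\lambda f\to\mp\frac f{2A_{\perp\perp}}+\mathcal T_\perp f .
\end{gather*}
The limit of $\cD_\lambda f$ also holds n.t.\ and strongly in $L^2$, and so do the
limits in the second line after $\mathcal P_\lambda$ is applied to their left sides.
Moreover $u=\cS_\lambda f$ satisfies
\begin{equation}\label{var}
\int_{\R^{n+2}_\pm}\big(A\nabla u\cdot\overline{\nabla\phi}
-\mu u\,\overline{H_t\mu\phi}\big)=\pm\big((\pm\tfrac12+\tilde\cK)f,\phi(0)\big)
\end{equation}
for compactly supported $\phi$ with $\nabla\phi,\mu\phi\in L^2(\R^{n+2})$.

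(c) The operators $\pm\frac12+\cK$ and $\pm\frac12+\tilde\cK$ on $L^2$, and
$\cS_0:L^2\to\HH$, are bijections. They and their inverses have norm at most $\Gamma$.
\end{definition}

Parts (a), (b) and (c) are conditions (i)--(vi), (vii) and (viii)--(xiii) of the
definition in \cite[Section 2]{N2}, up to a fixed factor in $\Gamma$.

\subsection{A first order system}\label{first}
For $\varsigma=\pm1$, let $L^2_\varsigma$ consist of the scalar or vector valued
functions in $L^2$ whose Fourier transform in $t$ is supported in
$\{\varsigma\tau\ge0\}$. These two spaces are orthogonal complements, invariant under
Fourier multipliers and under multiplication by bounded functions of $x$. We fix
$\varsigma$, work in $L^2_\varsigma$, and add the two components at the end.

On $L^2_\varsigma$ we have $H_t=i\varsigma$. Put $\omega=\exp(-i\varsigma/(2\Lambda^2))$
and $\beta=i\varsigma\omega$. Then
\[
\omega\cH=\beta\mu^2-\dv\omega A\nabla,\qquad\re\beta\gtrsim1,\qquad
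\re\omega A\xi\cdot\bar\xi\ge|\xi|^2/(2\Lambda).
\]
Write $\omega A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with $a$ the
scalar $\perp\perp$ entry. Write vectors in $\C^{n+2}$ as
$h=(h_\perp,h_\pa,h_\theta)=(h',h_\theta)$, and set
\begin{gather*}
B'=\begin{pmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&d-ca^{-1}b\end{pmatrix},\qquad
B=\begin{pmatrix}B'&0\\0&\beta\end{pmatrix},\\
D'=\begin{pmatrix}0&\dv_\pa\\-\nabla_\pa&0\end{pmatrix},\qquad
D=\begin{pmatrix}0&\dv_\pa&-\mu\\-\nabla_\pa&0&0\\-\mu&0&0\end{pmatrix}.
\end{gather*}
The matrix $B'$ sends $\zeta=((\omega A\xi)_\perp,\xi_\pa)$ to
$(\xi_\perp,(\omega A\xi)_\pa)$, and $\re B'\zeta\cdot\bar\zeta=\re\omega A\xi\cdot\bar\xi$.
Hence $B$ is bounded and \emph{accretive}, meaning that
$\re B\zeta\cdot\bar\zeta\gtrsim|\zeta|^2$.

With its maximal domain, $D$ is self-adjoint in $L^2_\varsigma$. By the Fourier
transform, the closure of its range is
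\[
\cX=\{(f,\nabla_\pa\varphi,\mu\varphi)\in L^2_\varsigma:\ f\in L^2,\ \varphi\in\HH\}.
\]
Since $B^{-1}$ is bounded and accretive,
$|\im((zB^{-1}-D)v,v)|\gtrsim|z|\,\|v\|^2$ for $z$ outside a double sector of angle
less than $\pi/2$ about the real axis. The same holds for the adjoint. As
$z-DB=(zB^{-1}-D)B$, we get $\|(z-DB)^{-1}\|\lesssim|z|^{-1}$ for such $z$; that is,
$DB$ is bisectorial. In particular, $R_s=(1+isDB)^{-1}$ satisfies
\begin{equation}\label{res}
\|R_sv\|\lesssim\|v\|,\qquad\|sR_sDv\|=\|(1-R_s)B^{-1}v\|\lesssim\|v\|\qquad(s\in\R).
\end{equation}

The resolvents preserve $\cX$, and we let $T$ be the restriction of $DB$ to $\cX$.
Then $T=D_0B_0$, where $D_0=D|_\cX$ is injective and $B_0$, the compression of $B$ to
$\cX$, is invertible. Thus $T$ is injective and bisectorial, and
$T^*=B_0^*D_0$ is similar to $D_0B_0^*$.

\begin{theorem}[McIntosh \cite{Mc}; see also \cite{ADM}]\label{mc}
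Let $T$ be an injective bisectorial operator in a Hilbert space, and suppose that
\begin{equation}\label{quad}
\int_0^\infty\|sT(1+s^2T^2)^{-1}h\|^2\,\frac{ds}s\le C\|h\|^2
\end{equation}
holds for $T$ and for $T^*$. Then, for bounded holomorphic functions on any larger open
double sector:
\begin{itemize}
\item[(i)] $\|\phi(T)\|\le c\|\phi\|_\infty$;
\item[(ii)] $\phi_j(T)\to\phi(T)$ strongly if $\phi_j\to\phi$ boundedly and locally uniformly;
\item[(iii)] $\int_0^\infty\|\psi(sT)h\|^2\,ds/s\le c\|h\|^2$ if
$|\psi(z)|\le\min(|z|,|z|^{-1})$.
\end{itemize}
The constant $c$ depends only on $C$, the angles and the resolvent bounds.
\end{theorem}

\section{Harmonic analysis}\label{sec3}

In this section $B=\operatorname{diag}(B'(x),\beta)$ is any bounded accretive matrix
with $\beta$ constant. In the first two subsections there is no time variable, and
norms are taken in $L^2(\R^n)$.

\subsection{Projection onto local solutions}
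For a cube $Q\subset\R^n$ let
\[
\cN(Q)=\{g\in L^2(Q;\C^{1+n}):\ D'B'g=0\text{ and }\curl g_\pa=0
\text{ in the interior of }Q\}.
\]
This subspace is closed, and its elements restrict to elements of $\cN(Q')$ for
$Q'\subset Q$. Fix a dyadic grid, let $\cQ_k$ be its cubes of side $2^k$, and let $E_k$
be the operator of averaging over these cubes. Put
$\|v\|_{-1}=\sup\{|(v,\phi)|:\phi\in C_0^\infty,\ \|\nabla\phi\|\le1\}$.

\begin{lemma}\label{mart}
There are linear maps $h\mapsto g_k$, $k\in\mathbb Z$, on $L^2(\R^n;\C^{1+n})$ such that
\[
g_k|_Q\in\cN(Q),\qquad\fint_Q|g_k|^2\lesssim\Big|\fint_Qh\Big|^2\qquad(Q\in\cQ_k),
\]
and $\sum_k4^{-k}\|h-g_k\|_{-1}^2\lesssim\|h\|^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: the projections.} Define a matrix function $b_k$ as follows. On
$Q\in\cQ_k$, $b_k\xi$ is the orthogonal projection in $L^2(Q)$ of the constant vector
$\xi$ onto $\cN(Q)$. Since projections are self-adjoint contractions,
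\[
m_k:=E_kb_k=E_k(b_k^*b_k)\quad\text{satisfies}\quad0\le m_k\le I .
\]
We claim that $m_k\gtrsim I$. Let $V$ be the closure of $D'C_0^\infty(Q)$ in $L^2(Q)$.
Its elements have mean zero and curl-free $\pa$ part. By the Lax--Milgram lemma there
is $v\in V$ with $B'(\xi+v)\perp V$ and $\fint_Q|v|^2\lesssim|\xi|^2$. Then $g=\xi+v$
belongs to $\cN(Q)$ and has mean $\xi$. The claim follows from
\[
|\xi|^2=\fint_Qg\cdot\bar\xi=\fint_Qg\cdot\overline{b_k\xi}
\lesssim|\xi|\,(m_k\xi\cdot\bar\xi)^{1/2}.
\]

\emph{Step 2: a Carleson condition.} On a cube $Q\in\cQ_k$ the columns of $b_{k+1}$ lie
in $\cN(Q)$. Hence $E_k(b_{k+1}^*b_k)=E_kb_{k+1}^*$, so that
$E_{k+1}(b_{k+1}^*b_k)=m_{k+1}$ and
\[
E_{k+1}\big[(b_k-b_{k+1})^*(b_k-b_{k+1})\big]=E_{k+1}m_k-m_{k+1}.
\]
In particular the right side is non-negative. With $|\cdot|$ the Hilbert--Schmidt norm,
we also have
\[
E_{k+1}|m_k-m_{k+1}|^2=E_{k+1}\big(|m_k|^2-|m_{k+1}|^2\big)
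-2\tr\big(m_{k+1}(E_{k+1}m_k-m_{k+1})\big).
\]
The last trace is non-negative, being the trace of a product of two non-negative
matrices. Put $\Phi_k=\tr m_k+|m_k|^2$. Then for $Q\in\cQ_{k+1}$,
\[
a_Q:=\int_Q\big(|b_k-b_{k+1}|^2+|m_k-m_{k+1}|^2\big)\le\int_Q(\Phi_k-\Phi_{k+1}).
\]
Since $0\le\Phi_k\le2(n+1)$, telescoping gives $\sum_{Q\subset R}a_Q\le2(n+1)|R|$ for
every dyadic cube $R$.

\emph{Step 3: the approximants.} Let $g_k=b_km_k^{-1}E_kh$. By Step 1, $g_k$ has the
first two required properties, and $E_kg_k=E_kh$. The difference $d_k=g_k-g_{k+1}$ equals
\[
b_km_k^{-1}(E_k-E_{k+1})h+b_km_k^{-1}(m_{k+1}-m_k)m_{k+1}^{-1}E_{k+1}h
+(b_k-b_{k+1})m_{k+1}^{-1}E_{k+1}h .
\]
Multiplication by $b_k$ is a contraction on functions that are constant on the cubes of
$\cQ_k$. By orthogonality of martingale differences and the dyadic Carleson embedding,
\[
\sum_k\|d_k\|^2\lesssim\sum_k\|(E_k-E_{k+1})h\|^2+\sum_Qa_Q\Big|\fint_Qh\Big|^2
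\lesssim\|h\|^2 .
\]
By Poincar\'e's inequality, $E_jv=0$ implies $\|v\|_{-1}\lesssim2^j\|v\|$. Now
$E_{j+1}d_j=0$ and $E_j(h-g_j)=0$. In particular $\|h-g_j\|_{-1}\lesssim2^j\|h\|\to0$ as
$j\to-\infty$, and therefore
\[
2^{-k}\|h-g_k\|_{-1}\le2^{-k}\sum_{j<k}\|d_j\|_{-1}\lesssim\sum_{j<k}2^{j-k}\|d_j\| .
\]
Young's inequality for sequences completes the proof.
\end{proof}

\subsection{Gluing}
The functions $g_k$ solve the equation only inside each cube. We remove the faces by
using several grids.

\begin{lemma}\label{glue}
There are uniformly bounded operators $G_k$ on $L^2(\R^n;\C^{1+n})$ such that
\begin{equation}\label{loc}
\Big(\fint_\Delta|G_kh|^2\Big)^{1/2}\lesssim\fint_{3\Delta}|h|
\end{equation}
for every cube $\Delta$ of side $16\cdot2^k$, and with the following property. If
$\curl h_\pa=0$, then $h-G_kh=D'w_k+e_k$, where $w_k,e_k$ depend linearly on $h$ and
\begin{equation}\label{gl}
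\sum_k\big(4^k\|D'B'G_kh\|^2+4^{-k}\|w_k\|^2+\|e_k\|^2\big)\lesssim\|h\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha\in\{0,\frac13\}^n$, the cubes $2^k([0,1)^n+j+(-1)^k\alpha)$,
$j\in\mathbb Z^n$, form the generation $\cQ_k^\alpha$ of a dyadic grid. Every point is
at distance at least $2^k/6$ from the faces of $\cQ^\alpha_k$ for some $\alpha$. So
there is a Lipschitz partition of unity $1=\sum_\alpha\chi_k^\alpha$, with
$|\nabla\chi^\alpha_k|\lesssim2^{-k}$, such that $\chi_k^\alpha\geq 0$ vanishes within
$2^k/12$ of the faces of $\cQ_k^\alpha$. Let $g_k^\alpha$ be given by Lemma~\ref{mart}
for the grid $\alpha$, and put
\[
G_kh=\sum_\alpha\chi_k^\alpha g_k^\alpha .
\]
The uniform bound and \eqref{loc} follow from Lemma~\ref{mart}.

Suppose $\curl h_\pa=0$, and let $v=h-g_k^\alpha$. On each $Q\in\cQ_k^\alpha$ write
$v_\pa=-\nabla w_\perp$ with $\int_Qw_\perp=0$, and $v_\perp=\dv w_\pa$ with
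$w_\pa\in\nabla H^1_0(Q)$. Ne\v cas' inequality \cite[Ch.~I, Prop.~1.2]{Te} states that
$\|w_\perp\|_{L^2(Q)}\le c_n\|\nabla w_\perp\|_{H^{-1}(Q)}$, where $H^{-1}(Q)$ is the dual
of $H^1_0(Q)$ normed by the gradient. Also $\|w_\pa\|_{L^2(Q)}=\|v_\perp\|_{H^{-1}(Q)}$,
and $\sum_Q\|v\|_{H^{-1}(Q)}^2\le\|v\|_{-1}^2$. We obtain functions $w_k^\alpha$ on $\R^n$ with
\begin{equation}\label{pot}
h-g^\alpha_k=D'w_k^\alpha\ \text{ off the faces of }\cQ^\alpha_k,\qquad
\sum_k4^{-k}\|w_k^\alpha\|^2\lesssim\|h\|^2 .
\end{equation}
The commutator $[D',\chi]$ is multiplication by a matrix of size at most $|\nabla\chi|$.
Hence $w_k=\sum_\alpha\chi^\alpha_kw^\alpha_k$ and
$e_k=-\sum_\alpha[D',\chi_k^\alpha]w_k^\alpha$ are as required.

It remains to estimate $D'B'G_kh$. Since $\sum_\alpha[D',\chi_k^\alpha]=0$,
\[
D'B'G_kh=\sum_\alpha[D',\chi_k^\alpha]B'g_k^\alpha
=\sum_{\alpha,\gamma}\chi_k^\gamma[D',\chi_k^\alpha]B'(g_k^\alpha-g_k^\gamma).
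\]
Fix $\alpha,\gamma$, and put $g=g_k^\alpha-g_k^\gamma$ and $w=w_k^\gamma-w_k^\alpha$. Off
the faces of the two grids, $g=D'w$ and $D'B'g=0$. Choose a real cut-off function $\eta$
which vanishes near these faces, equals $1$ on the intersection of the supports of
$\chi_k^\alpha$ and $\chi_k^\gamma$, and satisfies $|\nabla\eta|\lesssim2^{-k}$. Then
\[
0=(B'g,D'(\eta^2w))=(B'\eta g,\eta g)+2(B'\eta g,[D',\eta]w),
\]
and accretivity gives $\|\eta g\|\lesssim2^{-k}\|w\|$. Thus
$2^k\|D'B'G_kh\|\lesssim\sum_\alpha2^{-k}\|w_k^\alpha\|$, and \eqref{pot} gives \eqref{gl}.
\end{proof}

\subsection{Square function estimates for resolvents}
We now restore the time variable. The operators $G_k$ and $E_k$ act in $x$ for each
fixed $t$, so they commute with Fourier multipliers in $t$. Let $p_k=e^{-4^k\mu^2}$, which
is convolution in $t$ with the Poisson kernel at height $4^k$, and define
\[
\cG_kh=(G_kp_kh',E_kp_kh_\theta).
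\]
We have $\|\mu p_k\|\lesssim2^{-k}$ and, by Plancherel's theorem,
\begin{equation}\label{lp}
\sum_k\big(4^k\|\mu p_kv\|^2+4^{-k}\|(1-p_k)\mu^{-1}v\|^2\big)\lesssim\|v\|^2 .
\end{equation}

\begin{proposition}\label{key}
For $h\in\cX$,
\[
\sum_k\ \sup_{2^k\le|s|\le2^{k+1}}\|R_sh-\cG_kh\|^2\lesssim\|h\|^2 .
\]
Moreover, if $M_x$ and $M_t$ are the Hardy--Littlewood maximal operators in $x$ and in $t$, then
\begin{equation}\label{max}
\sup_k\Big(\fint_{Q_{8\cdot2^k}(z)}|\cG_kh|^2\Big)^{1/2}\lesssim M_xM_th(z).
\end{equation}
\end{proposition}

\begin{proof}
If $|t'-t|\lesssim4^k$, then $|p_kh(y,t')|\lesssim M_th(y,t)$. So \eqref{max} follows from
\eqref{loc} and the same bound for $E_k$.

Call a sequence \emph{small} if its norm in $\ell^2(L^2)$ is $\lesssim\|h\|$. We have
\[
R_sh-\cG_kh=R_s(h-\cG_kh)-isR_sDB\cG_kh .
\]
By \eqref{res} it suffices to show that $2^kDB\cG_kh$ is small, and that $h-\cG_kh$ is a
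sum of terms $2^kDv_k$ and $v_k$ with $(v_k)$ small.

The first assertion follows from \eqref{gl} and \eqref{lp}, because
\[
\|DB\cG_kh\|\lesssim\|D'B'G_kh'\|+\|\mu p_kh\| .
\]
For the second, apply Lemma~\ref{glue} to $h'(\cdot,t)$ for a.e.\ $t$, and split
\[
h-\cG_kh=(1-p_k)h+p_k(h'-G_kh',0)+(0,(1-E_k)p_kh_\theta).
\]
Since $h\in\cX$, the first term is $-D(1-p_k)\mu^{-1}(h_\theta,0,h_\perp)$, which has the
required form by \eqref{lp}. The second term is
\[
D(p_kw_k,0)+(p_ke_k,\mu p_kw_{k,\perp}),
\]
which has the required form by \eqref{gl}. Finally $\nabla_\pa h_\theta=\mu h_\pa$, so by
Poincar\'e's inequality the third term has norm $\lesssim2^k\|\mu p_kh_\pa\|$. It is
small by \eqref{lp}.
\end{proof}

\begin{corollary}\label{calc}
The operators $T$ and $T^*$ satisfy \eqref{quad}. Hence Theorem~\ref{mc} applies to $T$.
\end{corollary}

\begin{proof}
On $\cX$ we have $2isT(1+s^2T^2)^{-1}=(R_{-s}-\cG_k)-(R_s-\cG_k)$, so
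Proposition~\ref{key} gives \eqref{quad} for $T$. Applied with $B^*$ in place of $B$, it
gives \eqref{quad} for $D_0B_0^*$, which is similar to $T^*$.
\end{proof}

\begin{remark}
Without the time variable, Lemma~\ref{glue} and \eqref{res} give \eqref{quad} for $D'B'$
on fields with curl-free $\pa$ part. For block diagonal $B'$ this is the square root
theorem of \cite{AHLMcT}. Thus the Kato estimate is proved above, not assumed.
\end{remark}

\section{Boundedness of layer potentials and non-tangential limits}\label{sec4}

\subsection{Solutions of the first order system}
Let $B$ again be the matrix of Section~\ref{first}. For $\lambda\ne0$ put
\[
\cC_\lambda=c_\lambda(T),\qquad
c_\lambda(z)=\sgn(\lambda)\,e^{-\lambda z}\,1_{\{\lambda\re z>0\}} .
\]
Let $h\in\cX$ and $F(\lambda)=\cC_\lambda h$. By Corollary~\ref{calc}, $F$ is smooth for
$\lambda\ne0$, solves $\partial_\lambda F+DBF=0$ there, and satisfies
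\begin{equation}\label{l2}
\sup_{\lambda\ne0}\|F(\lambda)\|+|||\lambda\partial_\lambda F|||_\pm\lesssim\|h\| .
\end{equation}
With $\sgn T$ defined by the function $\sgn\re z$, we also have the strong limits
\begin{equation}\label{lim}
F(0^\pm)=\tfrac12(\sgn T\pm1)h,\qquad F(\pm\infty)=0 .
\end{equation}

As $F(\lambda)\in\cX$, there is a unique $u(\lambda)\in\HH$ with
$(F_\pa,F_\theta)=(\nabla_\pa u,\mu u)$. We call $u$ the \emph{potential} of $h$. The last
two components of the system say that $\partial_\lambda u=(BF)_\perp$. By the definition
of $B$, it follows that
\begin{equation}\label{F}
F=(-\omega\partial_\nu u,\nabla_\pa u,\mu u),\qquad\nabla u=((BF)_\perp,F_\pa).
\end{equation}
The first component of the system then says that $\cH u=0$ for $\lambda\ne0$.

\begin{lemma}\label{nt}
We have $\|\cM F\|\lesssim\|h\|$. As $\lambda\to0^+$, the functions $F$, $\nabla u$ and $u$
converge in the mean to their boundary values. The same holds in the lower half-space.
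\end{lemma}

\begin{proof}
Replacing $h$ by $F(0^+)$ does not change $F$ for $\lambda>0$. So for the first assertion
we may assume that $h=F(0^+)$. Then $F(\lambda)-R_\lambda h=\psi(\lambda T)h$, where
$\psi(z)=(e^{-z}-(1+iz)^{-1})1_{\{\re z>0\}}$. Let $I_k=[2^k,2^{k+1}]$ and
$e_k=\sup_{\lambda\in I_k}|F(\lambda)-\cG_kh|$. Pointwise,
\[
e_k^2\lesssim\int_{I_k}\big(|\psi(\lambda T)h|^2+|R_\lambda h-\cG_kh|^2
+|\lambda\partial_\lambda F|^2\big)\frac{d\lambda}\lambda .
\]
Hence $\sum_k\|e_k\|^2\lesssim\|h\|^2$, by Theorem~\ref{mc}(iii), Proposition~\ref{key} and
\eqref{l2}. By \eqref{max},
\[
\cM F(z)^2\lesssim M_xM_th(z)^2+\sum_k\fint_{Q_{8\cdot2^k}(z)}e_k^2 .
\]
The bound follows from the maximal theorem and (M3).

If $h$ is in the domain of $T$, then $\partial_\lambda F$ is bounded in $L^2$, and $F$
converges in the mean by (M3). The domain is dense, so the maximal estimate extends this
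to all $h\in\cX$. Convergence of $\nabla u$ follows from \eqref{F} and (M2). Convergence of
$u$ follows from (M3), since $\partial_\lambda u$ is bounded in $L^2$.
\end{proof}

\subsection{Boundary layer potentials}
From now on $\cH$ and $\cH^*$ satisfy the De Giorgi--Moser--Nash estimates. Let
$Jf=(f,0,0)$, so that $J^*h=h_\perp$.

\begin{lemma}\label{ident}
For $f\in L^2_\varsigma$, the function $\cS_\lambda f$ is the potential of $-\omega Jf$, and
$\cD_\lambda f=-\partial_\lambda u$, where $u$ is the potential of $B_0^{-1}Jf$.
\end{lemma}

\begin{proof}
Let $f\in C_0^\infty$, with components $f_\varsigma\in L^2_\varsigma$, and let $u$ be the sum
over $\varsigma$ of the potentials of $-\omega Jf_\varsigma$. By \eqref{lim} and \eqref{F},
$u$ is continuous across $\lambda=0$, while $\partial_\nu u$ jumps by $f$. Thus
$\cH u=f\otimes\delta_0$.

Let $\varphi\in C_0^\infty(\R)$, and let $*$ denote convolution in $\lambda$. Since $A$ does
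not depend on $\lambda$,
\[
U:=\varphi*\cS f=\int_{-\infty}^te^{-(t-s)\mathcal L}\big(f(\cdot,s)\otimes\varphi\big)\,ds .
\]
So $\cH U=f\otimes\varphi$, $U$ vanishes for large negative $t$, and
$\nabla U\in L^2(\R^{n+2})$ by the energy inequality. Therefore $w=\varphi*u-U$ solves
$\cH w=0$ in $\R^{n+2}$, and $\int_{-R}^R\|\nabla w\|^2d\lambda=O(R)$ as $R\to\infty$. By
\eqref{cacc} on cubes of size $R$, $\int_{-R}^R\|\partial_tw\|^2d\lambda=O(1/R)$. Hence $w$
is independent of $t$. For large negative $t$, $w(\lambda)$ coincides with
$(\varphi*u)(\lambda)\in L^{2(n+2)/n}$, so $w=0$. As $\varphi$ was arbitrary, $\cS f=u$.
By \eqref{l2} the identity extends to $f\in L^2$.

In particular $\partial_\nu\cS_\lambda=J^*c_\lambda(T)J$ on $L^2_\varsigma$. Passing from $\cH$ to
$\cH^*$ replaces $\omega A$ by $(\omega A)^*$ and $\beta$ by $\bar\beta$. By inspection it
replaces $B$ by $NB^*N$, where $Nh=(-h_\perp,h_\pa,h_\theta)$. Since $ND=-DN$, $NJ=-J$ and
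$c_{-\lambda}(-z)=-c_\lambda(z)$, we get
\[
\partial_{\nu^*}\cS^*_{-\lambda}=-J^*c_\lambda(D_0B_0^*)J .
\]
The adjoint of $D_0B_0^*$ is $B_0TB_0^{-1}$. Hence $\cD_\lambda=-J^*B_0\cC_\lambda B_0^{-1}J$,
which is the second assertion by \eqref{F}.
\end{proof}

\begin{proposition}\label{always}
Parts {\rm(a)} and {\rm(b)} of Definition~\ref{good} hold, with constants depending only on
$n$, $\Lambda$ and the constant in \eqref{dg}. In addition, $\cS_\lambda f\to\cS_0f$ n.t., and
\begin{equation}\label{dl}
\sup_{\lambda\ne0}\|\cD_\lambda f\|+|||\lambda\nabla\cD_\lambda f|||_\pm\lesssim\|f\| .
\end{equation}
The operator $\cK$ is the adjoint of the operator $\tilde\cK$ of $\cH^*$, and on $L^2_\varsigma$,
\begin{equation}\label{bdry}
\tilde\cK f=\tfrac12\big((\sgn T)Jf\big)_\perp,\qquad
(\nabla_\pa,\mu)\cS_0f=-\tfrac\omega2\big((\sgn T)Jf\big)_{\pa,\theta}.
\end{equation}
\end{proposition}

\begin{proof}
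For a potential $u$, the vector $(\nabla u,H_t\mu u)$ is a bounded matrix function of $x$
times $F$, by \eqref{F}. Moreover $u$ and $\partial_\lambda u$ are solutions. In view of
Lemma~\ref{ident}, the three non-tangential bounds in (a) follow from Lemma~\ref{nt} and
(M1). The other bounds in (a), and \eqref{dl}, follow from \eqref{l2}.

By \eqref{lim}, all four limits in (b) exist strongly in $L^2$, and their values are as
stated, with \eqref{bdry}. For $\partial_\lambda\cS_\lambda f$ we use here that
$\omega(BJf)_\perp=f/A_{\perp\perp}$. For $\cD_\lambda$ we use its definition as an adjoint.
Strong convergence persists after applying $\mathcal P_\lambda$. The n.t.\ limits follow from
Lemma~\ref{nt} and (M1). Finally, \eqref{var} follows for smooth $\phi$ by integrating
\eqref{green} in $\lambda$, and in general by mollification.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

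Let $T_j$ be the operator $T$ associated with $A^j$. Note that $\omega$, $D$ and $\cX$ do not
depend on $j$.

\begin{lemma}\label{lip}
If $\varepsilon=\|A^1-A^0\|_\infty\le1/(8\Lambda)$, then
$\|\sgn T_1-\sgn T_0\|\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Assume $\varepsilon>0$. For complex $|z|<1/(4\Lambda)$, put
$A_z=A^0+z(A^1-A^0)/\varepsilon$. The matrices $\omega A_z$ are uniformly bounded and
accretive. Hence so are the corresponding matrices $B_z$, which depend holomorphically on
$z$. Let $T(z)=DB_z|_\cX$. The resolvents $(1+isDB_z)^{-1}=B_z^{-1}(B_z^{-1}+isD)^{-1}$ are
holomorphic in $z$, and therefore so is $\phi_j(T(z))$, where
\[
\phi_j(\zeta)=\frac2\pi\int_{1/j}^j\frac{\zeta\,ds}{1+s^2\zeta^2}.
\]
On any double sector of angle less than $\pi/2$, the functions $\phi_j$ converge boundedly
and locally uniformly to $\sgn\re\zeta$. By Corollary~\ref{calc}, $\phi_j(T(z))$ is bounded
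uniformly in $j$ and $z$. Cauchy's estimate gives
$\|\phi_j(T(\varepsilon))-\phi_j(T(0))\|\lesssim\varepsilon$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{always}, (a) and (b) hold for $\cH_1$ and $\cH_1^*$. Let $O_0$ be any of
the operators in (c), for $\cH_0$ or $\cH_0^*$, and let $O_1$ be its counterpart for $\cH_1$
or $\cH_1^*$. By Proposition~\ref{always} and Lemma~\ref{lip},
\[
\|O_1-O_0\|\le c\|A^1-A^0\|_\infty,\qquad c=c(n,\Lambda),
\]
provided $\|A^1-A^0\|_\infty\le1/(8\Lambda)$. Take
$\varepsilon_0=\min\{1/(8\Lambda),1/(2c\Gamma_0)\}$. By a Neumann series, $O_1$ is bijective
and $\|O_1^{-1}\|\le2\Gamma_0$. This is (c).
\end{proof}

\section{Uniqueness and proof of Corollary \ref{cor}}\label{sec6}

We drop the index $1$. By Theorem~\ref{main} and Proposition~\ref{always}, the functions
\[
\cD_\lambda(-\tfrac12+\cK)^{-1}f,\qquad\cS_\lambda(\tfrac12+\tilde\cK)^{-1}f,\qquad
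\cS_\lambda\cS_0^{-1}f
\]
solve $(D2)$, $(N2)$ and $(R2)$, respectively. To prove uniqueness, let $u$ be a solution with
zero data.

\subsection{The problems $(N2)$ and $(R2)$}
The right side of \eqref{slice} is $\lesssim\|\tilde N_*^+(\nabla u)\|^2$. Hence
$w(x,t,\lambda)=u(x,t+1,\lambda)-u(x,t,\lambda)$ satisfies $\|\nabla w(\lambda)\|=O(1)$ and
$\|w(\lambda)\|=O(1/\lambda)$. In particular $w(\lambda)$ converges in $L^2$ as $\lambda\to0$.
For $(R2)$ the limit is zero, and for $(N2)$ we have $\partial_\nu w\to0$ weakly. In both
cases $(\partial_\nu w,w)$ tends to zero as $\lambda\to0$ and as $\lambda\to\infty$. Since
$\re(\partial_tw,w)=0$, \eqref{green} gives
\[
-\frac d{d\lambda}\re(\partial_\nu w,w)\ge\Lambda^{-1}\|\nabla w\|^2 .
\]
Thus $\nabla w=0$. So $\nabla u(\lambda)\in L^2$ is periodic in $t$, and therefore vanishes.
By the equation, $u$ is constant.

\subsection{The problem $(D2)$}
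Here $u(\lambda)$ is bounded in $L^2$ and tends to zero a.e., hence weakly, as $\lambda\to0$.
By \eqref{cacc} and \eqref{slice}, $\|\nabla u(\lambda)\|=O(1/\lambda)$. The square function
bound gives $\liminf_{\lambda\to0}\lambda\|\nabla u(\lambda)\|=0$. Fix $\sigma>0$ and
$g\in L^2$, and set
\[
v(\lambda)=\cS^*_{\lambda-\sigma}g-\cS^*_\lambda(\cS_0^*)^{-1}\cS^*_{-\sigma}g .
\]
Then $v(0)=0$ and $\cH^*v=0$ for $0<\lambda\ne\sigma$. By \eqref{l2} and \eqref{lim},
$\nabla v$ is bounded in $L^2$, converges strongly as $\lambda\to0$, and tends to zero as
$\lambda\to\infty$. Hence $\|v(\lambda)\|$ is $O(\lambda)$ at zero and $o(\lambda)$ at infinity.

By \eqref{green} for $\cH$ and for $\cH^*$, the function
\[
W(\lambda)=(\partial_\nu u,v)-(u,\partial_{\nu^*}v)
\]
is constant on $(0,\sigma)$ and on $(\sigma,\infty)$. The bounds above show that both constants
are zero. At $\sigma$, $v$ is continuous and $\partial_{\nu^*}v$ jumps by $g$, so $W$ jumps by
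$-(u(\sigma),g)$. Therefore $(u(\sigma),g)=0$ for all $g$ and $\sigma$, and $u=0$. \qed

\section{Proof of Theorem \ref{appl}}\label{sec7}

\begin{lemma}\label{rel}
Let $A$ be constant, or real and symmetric. If $h\in\cX$ and $(\sgn T)h=\pm h$, then
$\|h_\perp\|\approx\|h_\pa\|+\|h_\theta\|$.
\end{lemma}

\begin{proof}
Take the upper sign. Let $F=\cC_\lambda h$ for $\lambda>0$, with potential $u$, so that
$F(0^+)=h$. Put $\kappa=(\mu^2-\Delta_x)^{1/2}$ in the constant case and $\kappa=\mu$ in the
symmetric case. Then $\kappa$ commutes with $A$ and $T$. By truncating the Fourier transform of
$h$ in $t$, and in the constant case also in $x$, we may assume that $\kappa^{\pm1}$ and
$\mu^{\pm1}$ act boundedly. Take $v=\kappa u$ in \eqref{green}, multiply by $\omega$, take real
parts and integrate. This gives
\begin{equation}\label{en}
I:=\int_0^\infty\|\kappa^{1/2}F\|^2d\lambda\lesssim\|h_\perp\|\,\|\kappa u(0)\| .
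\end{equation}

If $A$ is constant, then $\|\kappa u(0)\|\approx\|h_\pa\|+\|h_\theta\|$. Since $D\kappa^{-1}$ is
bounded, $\|h\|^2=2\re\int_0^\infty(DBF,F)\,d\lambda\lesssim I$. The lemma follows from \eqref{en}.

If $A$ is real and symmetric, then $\kappa u(0)=h_\theta$ and
\[
\|h_\theta\|^2=-2\re\int_0^\infty(\mu\partial_\lambda u,\mu u)\,d\lambda\lesssim I .
\]
By \eqref{en}, $\|h_\theta\|\lesssim\|h_\perp\|$. Next, let
\begin{align*}
q(\lambda)&=(A\nabla u,\nabla u)+2\re(\partial_\nu u,\partial_\lambda u)\\
&=-(A\nabla u,\nabla u)+2\re\big((A\nabla u)_\pa,\nabla_\pa u\big).
\end{align*}
By symmetry and \eqref{green} with $v=\partial_\lambda u$, we have
$q'=-2\re(\partial_tu,\partial_\lambda u)$. Hence
$|q(0)|\lesssim I\lesssim\|h_\perp\|\,\|h_\theta\|$. At $\lambda=0$ we have
$(A\nabla u,\nabla u)\approx\|h'\|^2$. So the first expression for $q$ gives
$\|h'\|\lesssim\|h_\perp\|$, and the second gives $\|h'\|\lesssim\|h_\pa\|+\|h_\theta\|$.
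\end{proof}

\begin{proof}[Proof of Theorem~\ref{appl}]
The De Giorgi--Moser--Nash estimates are classical for constant coefficients and for real
coefficients \cite{Mo}. They persist under $L^\infty$ perturbations whose size depends only on
$n$, $\Lambda$ and the constants in those estimates \cite{A}; see also \cite{HK}. Thus they hold
for $\cH_0,\cH_1$ and their adjoints when $\varepsilon_0(n,\Lambda)$ is small. By
Theorem~\ref{main}, Corollary~\ref{cor} and Proposition~\ref{always}, it remains to verify (c)
for $A^0$, with a constant depending only on $n$ and $\Lambda$.

The matrices $(1-s)I+sA^0$, $0\le s\le1$, satisfy \eqref{ell} and are of the same type as $A^0$.
For each of them, apply Lemma~\ref{rel} to $h=(\sgn T\pm1)Jf$. By \eqref{bdry},
\[
\|(\tfrac12+\tilde\cK)f\|\approx\|\cS_0f\|_\HH\approx\|(-\tfrac12+\tilde\cK)f\| .
\]
The two outer operators differ by the identity, so all three operators are bounded below,
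uniformly in $s$. By Lemma~\ref{lip} they depend continuously on $s$. At $s=0$ they are
invertible, because $\tilde\cK=0$ and $\cS_0$ is the multiplier $\frac12(|\xi|^2+i\tau)^{-1/2}$.
The method of continuity gives invertibility at $s=1$. The same argument applies to $\cH_0^*$,
and the operators $\pm\frac12+\cK$ are invertible by duality.
\end{proof}

\end{document}
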